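# An inequality for photon trajectories that holds for every initial distribution

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Classical physics describes a beam either as particles, which are counted, or as a wave, which carries energy. The de Broglie–Bohm theory (dBB) keeps both descriptions: each particle has a path, and a wave steers it. For light, the obvious choice of velocity is the Poynting vector divided by the energy density. Ghose and co-workers obtained this law, and its two-photon form, from the Kemmer–Duffin–Harish-Chandra (KDH) formalism [3].

Falzetta's thesis [1] and the accompanying papers [2] compared this theory with standard quantum mechanics (SQM). The two photons of a down-converted pair were sent through different slits. Ghose had predicted that they would never be found on the same side of the symmetry axis, yet $78\pm10$ such coincidences were recorded.

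Ghose's prediction, however, requires the photons to start at exactly symmetric positions. With the usual distribution of initial positions, Bohmian particles also give same-side coincidences [4–6]. The experiment therefore excludes an initial distribution and leaves the guidance law untouched.

This paper gives a test of the law itself. It uses two crossing beams of equal energy and different colour. There are three results.

1. The KDH law obeys an inequality $C+C'\le1$ between two same-side coincidence probabilities, **whatever the initial distribution**. For photon pairs at 789 nm and 633 nm, SQM gives $1.217$ (Theorem 1).
2. Adding derivatives of the field to the law does not remove the conflict. Consider smooth laws, linear or not, that respect the speed of light and use $n$ derivatives. On a frequency band $[a,b]$, their smallest possible disagreement with SQM is exactly
$$\varepsilon_n=1\Big/T_{2n+1}\Big(\frac{b+a}{b-a}\Big),\tag{1}$$
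where $T_{2n+1}$ is the Chebyshev polynomial (Theorem 2).
3. The conflict persists if the law uses the vector potential, or the field in a whole bounded neighbourhood of the photon. Theorem 3 determines which guiding waves admit an exact pointwise law.

The work is theoretical, and no data are reported. Section 2 recalls photon states, Section 3 describes the proposed experiment, and Section 4 compares the two theories. Two technical lemmas are proved in the appendices.

## 2. Photon states and photon counting

Set $\hbar=c=1$. I use photons of positive helicity, which any theory of light must cover. A one-photon state is described by its field amplitude, the Riemann–Silberstein vector
$$F(t,\mathbf x)=\int\hat F(\mathbf k)\,e^{i\mathbf k\cdot\mathbf x-i|\mathbf k|t}\,d^3k,\qquad i\mathbf k\times\hat F=|\mathbf k|\hat F .$$
It solves Maxwell's equations in the form $i\partial_tF=-i\boldsymbol\Sigma\cdot\nabla F$, where $(\Sigma_j)_{kl}=-i\epsilon_{jkl}$. The energy density $|F|^2$ and the Poynting vector $\langle F,\boldsymbol\Sigma F\rangle$ satisfy a continuity equation.

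A state lies in the band $[a,b]$, with $0<a<b$, if $\hat F$ is square integrable and supported in $a\le|\mathbf k|\le b$.

Each photon carries energy $\omega$, so counting involves a different amplitude $\psi$ [7, 8]:
$$\hat\psi=\sqrt{\nu(|\mathbf k|)}\,\hat F,\qquad\nu(\omega)=1/\omega .\tag{2}$$
For a region $X$ much larger than the wavelength, SQM gives the counting probability
$$P_t(X)=\int_X|\psi|^2\Big/\int|\psi|^2 .$$

An $N$-photon amplitude $\Psi(t,\mathbf x_1,\dots,\mathbf x_N)$ is symmetric and takes values in $(\mathbb C^3)^{\otimes N}$. In (2) it receives one factor $\sqrt\nu$ for each photon.

## 3. Experiment

### 3.1 Some earlier work on photon trajectories

A first class of works proposes trajectories.

- The KDH law [3, 9] follows the lines of energy flow. Holland [10] declined to regard those lines as photon paths.
- The current of $\psi$ was studied by Good and by Sebens [11]. It is nonlocal in the field and is not a four-vector.
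- Kiessling and Tahvildar-Zadeh [12] use a current that depends on a global property of the state.
- Foo and co-workers [13] use the Klein–Gordon current. Its trajectories, recently reconstructed from weak measurements [14], can be faster than light.

A second class concerns obstructions. It is well known that energy density is not number density, and that photon number is a nonlocal functional of the field [15]. The local conservation laws of Maxwell's equations have been classified [16], and a covariant photon current faces the Weinberg–Witten theorem [17]. Tumulka [18] presents the Born rule for photons as an unsolved problem.

These obstructions concern densities and currents. A guidance law need not come from a local density, and its initial distribution can be chosen freely, for instance to match the counts at a given time. The results below assume no density, no equilibrium and no Lorentz covariance. To my knowledge they are new.

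The fact that Bohmian paths turn back where two beams cross goes back to Bell [19]. The role of the surface $y_1+y_2=0$ is taken from Ghose [3].

### 3.2 Description of the experiment

Two wide apertures A and B send beams towards each other's side of the plane $y=0$. Their directions and polarizations are
$$\mathbf d_{A,B}=(0,\pm\sin\theta,\cos\theta),\qquad e_{A,B}=(1,\,i\cos\theta,\,\mp i\sin\theta)/\sqrt2,$$
with $0<\theta\le\pi/2$. Direct calculation gives
$$\langle e_A,e_B\rangle=\cos^2\theta,\quad\langle e_A,\Sigma_ye_A\rangle=-\langle e_B,\Sigma_ye_B\rangle=\sin\theta,\quad\langle e_A,\Sigma_ye_B\rangle=0 .\tag{3}$$

The state is a superposition of $N$ photons in A at frequency $\omega_A$ and $N$ photons in B at frequency $\omega_B>\omega_A$. The case closest to [1] is $N=2$.

Let $E>0$ be a radial Schwartz function on $\mathbb R^{3N}$ with compactly supported Fourier transform. One example is $|E_0|^2*|E_0|^2$, for a nonzero radial $\hat E_0\in C_c^\infty$. For a large length $L$, put
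$$\Psi_A=\int\hat E(\kappa)\bigotimes_{i=1}^Ne(\mathbf k_i)\,e^{i\mathbf k_i\cdot\mathbf x_i-i|\mathbf k_i|t}\,d^{3N}\kappa,\qquad\mathbf k_i=\omega_A\mathbf d_A+\boldsymbol\kappa_i/L .$$
Here $e(\mathbf k)$ is a smooth unit vector of positive helicity, equal to $e_A$ along $\mathbf d_A$. Define $\Psi_B$ in the same way, and take
$$\Psi=\Psi_A+\lambda\Psi_B,\qquad|\lambda|\ge1 .$$

Write $x=(\mathbf x_1,\dots,\mathbf x_N)$ and $D_A=(\mathbf d_A,\dots,\mathbf d_A)$. Expanding $|\mathbf k_i|$ and $e(\mathbf k_i)$ gives, for $|t|=O(L)$,
$$\Psi_A=e_A^{\otimes N}\,e^{i\omega_A(D_A\cdot x-Nt)}E_A+O(1/L),\qquad E_A=E\Big(\frac{x-D_At}{L}\Big),\tag{4}$$
and likewise for B. The error is uniform in $x$. By Plancherel's theorem it is also $O(1/L)$ in relative $L^2$ norm.

Fix $K>0$ and put $\tau=2K/\sin\theta$. In each run, one of two counts is made.

- **Before the crossing**, at $t=-\tau L$, one asks whether the configuration is in $X=\{|x+\tau LD_A|\le KL\}$. On $X$ every $y_i\le-KL$. Call the probability $C$.
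- **After the crossing**, at $t=\tau L$, one asks whether it is in $X'=\{y_i>0\text{ for all }i\}$. Call the probability $C'$.

Both counts are coincidences within one half-space.

### 3.3 Quantum predictions

The two branches have disjoint spectra. By (2), their weights tend to the ratio $\omega_A^{-N}:|\lambda|^2\omega_B^{-N}$.

At the time of each count, the ball of radius $KL$ around packet A lies inside the counting region, and the corresponding ball around B lies outside it. Letting $L\to\infty$ and then $K\to\infty$ in (4) therefore gives
$$C+C'\longrightarrow\frac{2\,\omega_B^N}{\omega_B^N+|\lambda|^2\omega_A^N}.\tag{5}$$
This exceeds 1 whenever $|\lambda|^2<(\omega_B/\omega_A)^N$.

Take $|\lambda|=1$ and the wavelengths 789 nm and 633 nm, which were used for alignment in [1]. Then (5) equals $1.110$ for one photon and $1.217$ for a pair.

## 4. Comparison between dBB and SQM

### 4.1 De Broglie–Bohm theory for photons

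The KDH law [3, 9] is
$$\dot{\mathbf x}_i=\langle\Psi,\boldsymbol\Sigma^{(i)}\Psi\rangle/|\Psi|^2 .\tag{6}$$
For this law and those introduced later, a *trajectory* is any Lipschitz curve along which each speed is at most 1, and which obeys the law at almost every time at which the law is defined. Nothing further is assumed at nodes.

Two hypotheses connect trajectories with counts.

- **(H1)** A counter covering a macroscopic region registers the photons whose trajectories are in that region. This is also the premise of [1–3].
- **(H2)** The distribution of initial positions does not depend on which count will be made. Otherwise it is arbitrary.

A *test of resolution $\ell$* consists of a state in the band, times $t_0<t_1$, and Borel sets $X,Y$ with the following property. Every trajectory within distance $\ell$ of $X$ at $t_0$ is, at $t_1$, at distance at least $\ell$ from the complement of $Y$.

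Under (H1) and (H2), the second count of a test is at least as probable as the first. Define
$$\Delta_\ell=\sup_{\text{tests}}\,\big[P_{t_0}(X)-P_{t_1}(Y)\big],\qquad\Delta=\lim_{\ell\to\infty}\Delta_\ell .$$
The limit exists by monotonicity. It discards questions of localization on the scale of a wavelength.

Thus $\Delta$ measures a macroscopic disagreement with SQM that no initial distribution can remove. Upper bounds on it come from the following lemma, proved in Appendix A.

**Lemma 1.** *Let $\hat\Phi=m\hat\psi$, where $m$ is a smooth scalar function of the wave vectors. The law (6), with $\Phi$ in place of $\Psi$, satisfies $\Delta\le\max\big|1-|m|^2\big|$, the maximum being taken over the band.*

### 4.2 Differences between dBB and SQM

**Theorem 1.** *In the experiment of Section 3.2, for all sufficiently large $L$, no KDH trajectory leads from $X$ to $X'$. Hence, for every initial distribution,*
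$$C+C'\le1 .\tag{7}$$
*On the band $[a,b]$, the $N$-photon KDH law has exactly*
$$\Delta=\frac{b^N-a^N}{b^N+a^N}.$$

*Proof.* Put $s=y_1+\dots+y_N$. During $|t|\le\tau L$, a trajectory starting within a fixed distance of $X$ stays in a ball of radius $O(L)$ about the origin. There $E_A$ and $E_B$ are bounded below by a positive constant independent of $L$.

By (3) and (4),
$$|\Psi|^2\ge(1-\cos^{2N}\theta)(E_A^2+|\lambda|^2E_B^2)-O(1/L),$$
$$\sum_i\langle\Psi,\Sigma_y^{(i)}\Psi\rangle=N\sin\theta\,(E_A^2-|\lambda|^2E_B^2)+O(1/L).$$
The second line has no interference term, because $\langle e_A,\Sigma_ye_B\rangle=0$.

Reflection in the hyperplane $s=0$ exchanges $D_A$ and $D_B$. Since $E$ is radial, $E_A=E_B$ on this hyperplane. The gradients of $E_A$ and $E_B$ are $O(1/L)$, so $E_A^2-E_B^2=O(|s|/L)$. Using $|\lambda|\ge1$, we obtain
$$\dot s\le c_1(1+|s|)/L$$
with $c_1$ independent of $L$. As long as $s\le0$, it follows that
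$$1-s(t)\ge\big(1-s(-\tau L)\big)\,e^{-2c_1\tau}.$$
The right side grows in proportion to $L$. For large $L$, therefore, $s(t)\le-c_2L$ throughout, with $c_2>0$. Since $s>0$ on $X'$, this proves (7).

The same estimate shows that $X$ and $Y=\{s<0\}$ form a test of any prescribed resolution once $L$ is large. Its quantum value is at least $C+C'-1$. Taking $\lambda=1$, $\omega_A\downarrow a$ and $\omega_B\uparrow b$ in (5) gives the lower bound on $\Delta$.

For the upper bound, apply Lemma 1 with $m^2=2|\mathbf k_1|\cdots|\mathbf k_N|/(a^N+b^N)$. Then $\Phi$ is a constant multiple of $\Psi$. ∎

Ghose's null prediction needs every pair to start *on* the surface $y_1+y_2=0$. Theorem 1 uses only the fact that pairs starting well to one side cannot *cross* it. This is why the initial distribution drops out.

### 4.3 Results for general guidance laws

One may try to repair (6) by changing the law. It suffices to examine one photon.

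Fix an order $n\ge0$ and a range $R\ge0$. The *local datum* of $F$ at an event is the collection of its derivatives of order at most $n$ on the space-time ball of radius $R$ around that event. Give these data the supremum norm. For $R=0$, a datum is a finite list of numbers.

Let $\mathcal D$ be the closed complex span of the data of monochromatic plane waves. It contains the data of every state in a band. Let $\mathcal D_{\mathbf d}$ be the corresponding span for waves of direction $\mathbf d$.

A *guidance law* is a velocity $V:\mathcal D\setminus\mathcal N\to\mathbb R^3$, where the set of nodes $\mathcal N$ is a proper closed complex subspace. It must satisfy three conditions.

- **(V1)** $V$ is of class $C^3$, and $|V|\le1$.
- **(V2)** $V(\lambda z)=V(z)$ for every complex $\lambda\ne0$.
- **(V3)** $V=\mathbf d$ on $\mathcal D_{\mathbf d}\setminus\mathcal N$. That is, a plane wave of any profile carries the photon with it.

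The KDH law has $n=R=0$. No conserved density or rotational symmetry is required.

**Theorem 2.** *Every guidance law of order $n$ and range zero has $\Delta\ge\varepsilon_n$, with $\varepsilon_n$ given by (1). For each band, some such law attains equality.*

On an octave, the first three values are $1/3$, $1/99$ and $1/3363$.

One may also change the guiding wave to $r(|\mathbf k|)F$, with $r$ smooth and positive. This wave solves the same equation, so I still call it $F$. The only change is that the weight in (2) becomes $\nu=1/(\omega r^2)$. The field has $\nu=1/\omega$, the radiation-gauge potential has $\nu=\omega$, and $\psi$ itself has $\nu=1$.

**Theorem 3.** *A law of order $n$ and range zero with $\Delta=0$ exists if and only if $\nu$ agrees on the band with a polynomial of degree at most $2n$ that is nonnegative on all of $\mathbb R$.*

*If a law of any finite order and range has $\Delta=0$, then $\nu$ extends to an entire function that is nonnegative on $\mathbb R$. In particular, no such law exists for the field, for the potential, or for any rational $r$.*

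#### Crossing of a strong and a weak pulse

Both theorems rest on sending a long, weak pulse against a strong one.

Since $\mathcal N$ is proper and closed, some monochromatic plane wave is not nodal. Call its direction $\hat{\mathbf y}$. Use the polarizations $e_A,e_B$ with $\theta=\pi/2$, and put $u=t-y$, $v=t+y$.

Let $\mathsf a(\omega)$ and $\mathsf b(\omega)$ be the data at the origin of $e_Ae^{-i\omega u}$ and $e_Be^{-i\omega v}$. They are entire functions of $\omega$. By the identity theorem they take values in $\mathcal D$ for all $\omega$, and $\mathsf a(\omega)$ is nodal only for isolated $\omega$.

By (V1) and (V3), the function $1-V_y$ is nonnegative and vanishes at each $z\in\mathcal D_{\hat{\mathbf y}}\setminus\mathcal N$. Its first derivative therefore vanishes there, and
$$1-V_y(z+\zeta)=2H_z(\zeta)+O(\|\zeta\|^3).\tag{8}$$
Here $H_z$ is a nonnegative real quadratic form, of class $C^1$ in $z$. Define
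$$h_z(\omega)=\frac1{2\pi}\int_0^{2\pi}H_z\big(e^{i\phi}\mathsf b(\omega)\big)\,d\phi .$$
The phase average of $H_z$ is a nonnegative Hermitian form. This gives the first two of the following properties, and (V2) gives the third.

- $h_z$ extends to an entire function that is nonnegative on $\mathbb R$.
- If $R=0$, then $h_z$ is a polynomial of degree at most $2n$, because $\mathsf b$ has degree at most $n$.
- $h_{\lambda z}=|\lambda|^{-2}h_z$.

Let $f(u)$ be a nonzero pulse whose spectrum is smooth and compactly supported in $(a,b)$. Let $f^\flat$ be the pulse obtained by multiplying that spectrum by $\sqrt\nu$, and let $z(u)$ be the datum of $e_Af$. Let $\mu=\sum p_j\delta_{\omega_j}$ be a finitely supported probability measure on $(a,b)$; it will be the spectrum of the weak pulse. Put
$$\mathcal A=\int|f^\flat|^2du,\qquad Q=\int_{-U}^U\frac{du}{\int h_{z(u)}\,d\mu},\qquad\mathcal B=Q\int\nu\,d\mu .$$

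The strong pulse carries photon number $\mathcal A$. A weak pulse needs photon number $\mathcal B$ to push a trajectory from one end of it to the other. Agreement with SQM requires these numbers to be equal, as the next lemma shows. It is proved in Appendix B.

**Lemma 2.** *Suppose $U>\ell+2$ and $z(u)\notin\mathcal N$ for $|u|\le U+1$. Then*
$$\Delta_\ell\ge\frac{|\mathcal A-\mathcal B|}{\mathcal A+\mathcal B}-\frac1{\mathcal A}\int_{|u|>U-\ell-2}|f^\flat|^2du .\tag{9}$$
*The first fraction is read as 1 if $\mathcal B=\infty$.*

#### Proof of Theorem 2

Steps 1 and 2 use the classical Chebyshev approximation of $1/\omega$. Write $\varepsilon=\varepsilon_n$.

**1. A law attaining the bound.** Put
$$\mathcal T(\omega)=T_{2n+1}\Big(\frac{a+b-2\omega}{b-a}\Big),\qquad\Pi(\omega)=\frac{1-\varepsilon\mathcal T(\omega)}{\omega}.$$
Since $\varepsilon\mathcal T(0)=1$, the function $\Pi$ is a polynomial of degree $2n$.

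We have $\varepsilon\mathcal T<1$ for $\omega>0$ and $\varepsilon\mathcal T>1$ for $\omega<0$. Hence $\Pi\ge0$ on $\mathbb R$, and $\Pi=|q|^2$ for a complex polynomial $q$ of degree $n$.

Apply (6) to $\Phi=q(i\partial_t)F$. This is a guidance law of order $n$ and range zero, with nodes $\{\Phi=0\}$. Its multiplier satisfies $|m|^2=\omega\Pi=1-\varepsilon\mathcal T$. Lemma 1 gives $\Delta\le\varepsilon$.

**2. Two spectra with equal moments.** For $j=0,\dots,2n+1$, take
$$\omega_j=\frac{a+b}2-\frac{b-a}2\cos\frac{j\pi}{2n+1},$$
so that $\mathcal T(\omega_j)=(-1)^j$. Give these points weights $p_j=2/(2n+1)$, halved at the two endpoints. The even points define a probability measure $\mu_+$ and the odd points a probability measure $\mu_-$. Each has $n+1$ atoms.

For $0\le k\le2n$,
$$\sum_j(-1)^jp_j\cos\frac{kj\pi}{2n+1}=\frac1{2n+1}\sum_{j=0}^{4n+1}e^{ij\pi(2n+1+k)/(2n+1)}=0 .$$
Thus $\mu_+$ and $\mu_-$ agree on all polynomials of degree at most $2n$.

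Apply this to $\Pi$ and write $\nu_\pm=\int\omega^{-1}d\mu_\pm$. The result is $(1-\varepsilon)\nu_+=(1+\varepsilon)\nu_-$, so
$$\nu_+/\nu_-=\Lambda:=(1+\varepsilon)/(1-\varepsilon).$$

Since $\varepsilon$ is continuous in $a$ and $b$, we may make this construction in a slightly smaller band and pass to the limit at the end. All the $\omega_j$ then lie in $(a,b)$.

**3. Strong pulses that the law cannot distinguish on average.** Let $\chi>0$ be a Schwartz function with $\int\chi^2=1$ and narrow compact spectrum. Let the $\xi_j$ be independent standard complex Gaussian variables, and put
$$f_\pm(u)=\chi(u)\sum_{\omega_j\in\operatorname{supp}\mu_\pm}\sqrt{p_j}\,\xi_je^{-i\omega_ju}.$$

At each $u$, the sum and its first $n$ derivatives form a circular Gaussian vector. Its covariance involves only the moments of $\mu_\pm$ up to order $2n$. By Leibniz's rule, the data $z_+(u)$ and $z_-(u)$ therefore have the same distribution.

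These data almost surely avoid the nodes for all $u$. Indeed, the map $\xi\mapsto z_\pm(u)$ is an isomorphism from $\mathbb C^{n+1}$ onto $\mathcal D_{\hat{\mathbf y}}$, by the Vandermonde determinant and $\chi(u)>0$. The nodes have real dimension at most $2n$ in that space. As $u$ varies, the excluded $\xi$ form a smooth image of a space of dimension at most $2n+1$, which is a null set.

**4. Choice of the test.** Pair $f_+$ with the weak spectrum $\mu_-$, and $f_-$ with $\mu_+$. Because $h_z$ has degree at most $2n$, we have $\int h_z\,d\mu_+=\int h_z\,d\mu_-$. By Step 3 and Tonelli's theorem, the expectation $\bar Q\in(0,\infty]$ of $Q$ is the same for both pairings.

The expectations $\bar{\mathcal A}_\pm$ of $\mathcal A$ tend to $\nu_\pm$ as the spectrum of $\chi$ narrows. Fix $1<\Lambda'<\Lambda$, and choose $\chi$ so that
$$\bar{\mathcal A}_+\nu_+>\Lambda'^2\,\bar{\mathcal A}_-\nu_- .$$

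Next fix $\ell$. The pulses range over two finite-dimensional spaces. We can therefore choose $U$ so that the last term of (9) is below any given $\eta>0$ for all $\xi\ne0$.

Whatever the value of $\bar Q$, at least one of the inequalities
$$\bar Q\nu_-<\bar{\mathcal A}_+/\Lambda',\qquad\bar Q\nu_+>\Lambda'\bar{\mathcal A}_-$$
holds. In the first case, $\mathcal B<\mathcal A/\Lambda'$ with positive probability for the first pairing. In the second case, $\mathcal B>\Lambda'\mathcal A$ with positive probability for the second pairing.

Choose such a realization that avoids the nodes. Lemma 2 gives
$$\Delta_\ell\ge\frac{\Lambda'-1}{\Lambda'+1}-\eta .$$
Letting $\eta\to0$ and $\Lambda'\to\Lambda$ gives $\Delta_\ell\ge\varepsilon$ for every $\ell$. ∎

#### Proof of Theorem 3

Suppose $\nu$ is a nonnegative polynomial of degree at most $2n$. Write $\nu=|q|^2$ and apply (6) to $q(i\partial_t)F$. Then $|m|=1$, so $\Delta=0$ by Lemma 1.

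Conversely, take any law, and choose $\omega_0\in(a,b)$ with $\mathsf a(\omega_0)\notin\mathcal N$. With $\chi$ as above, apply Lemma 2 to
$$f(u)=L^{-1/2}\chi(u/L)e^{-i\omega_0u},\qquad U=KL,\qquad\mu=\delta_\omega .$$
For fixed $K$, uniformly on $|u|\le U+1$,
$$z(u)=f(u)\big[\mathsf a(\omega_0)+O(1/L)\big].$$

Write $h=h_{\mathsf a(\omega_0)}$, and let $L\to\infty$ and then $K\to\infty$. We get $\mathcal A\to\nu(\omega_0)$ and $Q\to1/h(\omega)$, while the last term of (9) tends to zero. Hence
$$\Delta\ge\frac{|\nu(\omega_0)h(\omega)-\nu(\omega)|}{\nu(\omega_0)h(\omega)+\nu(\omega)}\qquad(a<\omega<b).$$
If $\Delta=0$, then $\nu=\nu(\omega_0)h$ on the band. The properties of $h$ give both necessary conditions.

Finally, if $r$ is rational, then $1/(\omega r^2)$ has a zero or pole of odd order at the origin. It cannot be both entire and nonnegative on $\mathbb R$. ∎

### 4.4 Considerations on the experiment

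**Why colour matters.** For pairs confined to 700–704 nm, the nominal filter width in [1], Theorem 1 gives $\Delta<0.006$. Nearly monochromatic light is thus almost blind to the defect of the KDH law. The two-colour test has margin $0.217$.

**Tolerance.** The phase of $\lambda$ is arbitrary, so the two branches need no phase stability. For the pair example, any ratio $1\le|\lambda|^2<1.55$ gives a violation. With lossy detectors one needs calibrated efficiencies and the usual fair-sampling assumption.

**Ergodicity.** The discussion in [1] turns on the difference between time averages and ensemble averages. That difference cannot affect (7), as a standard argument for Bell tests shows [20].

Choose the count in each run by an independent fair coin. Given the past and the initial positions, the chosen count succeeds with probability at most $1/2$. By the Hoeffding–Azuma inequality, a success fraction of at least $1/2+\eta$ in $M$ runs has probability at most $e^{-2M\eta^2}$.

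SQM predicts a fraction $0.608$. Observing it in 1500 ideal runs would give a bound of about $e^{-35}$, the Gaussian tail at eight standard deviations.

**Scope.** The results do not touch Bohmian mechanics for massive particles, or Bohm's treatment of radiation as a field. Theorems 2 and 3 also leave open laws that allow superluminal motion [13] or use global properties of the state [12].

Applying (6) to $\psi$ gives $\Delta=0$, but $\psi$ depends on the field throughout space. Theorem 3 shows that, under (V1)–(V3), this unbounded dependence cannot be avoided.

The states used for Theorem 2 depend on the law and may be very long. No claim is made about their practicality.

## Appendix A. Proof of Lemma 1

Take a test of resolution $\ell$, with $\|\psi\|=1$. Put
$$\varphi_0=\big(1-\operatorname{dist}(x,X)/\ell\big)_+,\qquad\varphi_1=\min\big(1,\operatorname{dist}(x,Y^c)/\ell\big).$$
Then $\varphi_0\ge1_X$ and $\varphi_1\le1_Y$. Along every trajectory, $\varphi_0(x(t_0))\le\varphi_1(x(t_1))$.

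I use the superposition principle [21, Theorem 8.2.1]. It states that if a weakly continuous family of probability measures solves the continuity equation with a bounded Borel velocity field, then it is the family of time marginals of a probability measure on integral curves.

This applies to the normalized density $|\Phi|^2$, with velocity zero at the nodes. It gives
$$\langle\Phi,G\Phi\rangle\le0,\qquad G=\mathsf U_0^*\varphi_0\mathsf U_0-\mathsf U_1^*\varphi_1\mathsf U_1,$$
where $\mathsf U_j=\exp(-it_j\sum_i|\mathbf k_i|)$ and states are taken at time zero. The operator $G$ is self-adjoint, with $\|G\|\le1$.

Extend $m$ from the band to a smooth function of compact support. It acts by convolution with a Schwartz kernel $\check m$, and it commutes with the $\mathsf U_j$. Each $\varphi_j$ has Lipschitz constant $1/\ell$, so
$$\|[\varphi_j,m]\|\le\ell^{-1}\int|x|\,|\check m(x)|\,dx .$$
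Since $\Phi=m\psi$, it follows that $\operatorname{Re}\langle|m|^2\psi,G\psi\rangle\le O(1/\ell)$, uniformly over tests. Therefore
$$P_{t_0}(X)-P_{t_1}(Y)\le\langle\psi,G\psi\rangle\le\operatorname{Re}\big\langle(1-|m|^2)\psi,G\psi\big\rangle+O(1/\ell).$$
The last expression is at most $\max\big|1-|m|^2\big|+O(1/\ell)$. ∎

## Appendix B. Proof of Lemma 2

**1. A dividing trajectory.** Put $Q'=Q$ if $Q$ is finite; otherwise let $Q'$ be any positive number. Fix a positive Schwartz function with compact spectrum. For $S>0$, let $\beta$ be the positive multiple of it with $\int_{-S}^S\beta^2=Q'$. For small $\delta>0$, consider
$$F^{\rm pl}=e_Af(u)+e_Bg(v),\qquad g(v)=\delta\,\beta(\delta^2v)\sum_j\sqrt{p_j}\,e^{-i\omega_jv}.$$

Its datum depends only on $(t,y)$, so the equation for $y(t)$ is closed. With $\sigma=\delta^2v$, the datum is
$$z(u)+\delta\beta(\sigma)Z(v)+O(\delta^3),\qquad Z(v)=\sum_j\sqrt{p_j}\,e^{-i\omega_jv}\mathsf b(\omega_j).$$
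Since $\dot u=1-V_y$ and $\dot v=1+V_y$, equation (8) gives
$$\frac{du}{d\sigma}=\beta(\sigma)^2H_{z(u)}\big(Z(\sigma/\delta^2)\big)+O(\delta),\tag{10}$$
uniformly for $|u|\le U+1$ and $|\sigma|\le S$.

We apply the usual averaging method. The quantity $H_{z(u)}(Z(v))$ equals $\int h_{z(u)}d\mu$ plus finitely many terms $c(u)e^{i\Omega v}$. Each $c$ is of class $C^1$. Each $\Omega$ is nonzero, being a difference of distinct frequencies or, up to sign, a sum of two frequencies.

Because $du/d\sigma$ is bounded, integration by parts shows that these terms contribute $O(\delta^2)$ to the integrated form of (10). Now compare (10) with
$$\frac{d\bar u}{d\sigma}=\beta(\sigma)^2\int h_{z(\bar u)}\,d\mu,\qquad\bar u(-S)=u(-S)=-U .$$
The right side is Lipschitz in $\bar u$. By the choice of $Q'$, the solution stays in $[-U,U]$, and $\bar u(S)=U$ when $Q$ is finite. Gronwall's inequality gives $u=\bar u+O(\delta)$ on $[-S,S]$.

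Write this solution of (10) as $y=\gamma(t)$, for $t_0\le t\le t_1$.

**2. Counts on the two sides.** As $e_A\perp e_B$, the number density is $|f^\flat|^2+|g^\flat|^2$. By Plancherel's theorem,
$$g^\flat=\delta\,\beta(\delta^2v)\sum_j\sqrt{p_j\nu(\omega_j)}\,e^{-i\omega_jv}+o(1)\quad\text{in }L^2 .$$
The number carried by $g$ in an interval $\sigma\in I$ therefore tends to $\int\nu\,d\mu\int_I\beta^2$.

Let $\delta\to0$ and then $S\to\infty$. In this limit, $g$ carries the number $\mathcal B'=Q'\int\nu\,d\mu$. It lies entirely to the right of $\gamma(t_0)+\ell$ at $t_0$, and entirely to the left of $\gamma(t_1)-\ell-1$ at $t_1$.

First use the right-hand sides
$$X=\{y\ge\gamma(t_0)+\ell\},\qquad Y=\{y\ge\gamma(t_1)-\ell-1\}.$$
In the limit, $X$ contains all of $g$ and $Y$ contains none of it. The difference of their probabilities is at least $(\mathcal B'-\mathcal A)/(\mathcal A+\mathcal B')$. If $Q=\infty$, this can be made arbitrarily close to 1.

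If $Q$ is finite, use also the left-hand sides
$$X=\{y\le\gamma(t_0)-\ell\},\qquad Y=\{y\le\gamma(t_1)+\ell+1\}.$$
Now $X$ contains the part $u\ge-U+\ell$ of $f$. The set $Y$ contains at most $g$ and the part $u\ge U-\ell-2$ of $f$. The difference of probabilities is at least $(\mathcal A-\mathcal B)/(\mathcal A+\mathcal B)$, minus the last term of (9).

One of the two choices thus gives the right side of (9), up to an arbitrarily small loss. Fix $Q'$, $S$ and $\delta$ accordingly.

**3. Beams of finite width.** It remains to turn these sets into tests for a normalizable state. Let $\alpha>0$ be a Schwartz function on $\mathbb R^2$ with compact spectrum.

In $F^{\rm pl}$, replace each plane wave of wave vector $\pm\omega\hat{\mathbf y}$ by the superposition, with weight $\hat\alpha(\boldsymbol\kappa)$, of the exact positive-helicity waves with wave vectors $\pm\omega\hat{\mathbf y}+\boldsymbol\kappa/W$. Here $\boldsymbol\kappa$ is transverse, and the polarizations are chosen smoothly. For large $W$, this defines a state $F_W$ in the band.

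Frequencies change by $O(W^{-2})$ and polarizations by $O(W^{-1})$. Uniformly for $t\in[t_0,t_1]$, therefore,
$$\operatorname{datum}(F_W)=\alpha(\mathbf x_\perp/W)\operatorname{datum}(F^{\rm pl})+O(1/W).$$
The corresponding formula for $\psi$ holds with relative $L^2$ error $O(1/W)$.

Restrict $X$ to $|\mathbf x_\perp|\le KW$. Letting $W\to\infty$ and then $K\to\infty$ recovers the probabilities of Step 2.

For fixed $K$, a trajectory starting within $\ell$ of $X$ remains in $|\mathbf x_\perp|\le KW+\ell+t_1-t_0$. There $\alpha(\mathbf x_\perp/W)$ is bounded below by a positive constant.

The plane-wave data on a sufficiently thin closed strip around $\gamma$ form a compact set disjoint from $\mathcal N$. By (V1) and (V2), the true $V_y$ on this strip differs from the plane-wave one by $O(1/W)$. The plane-wave one is Lipschitz in $y$.

Hence $d=y-\gamma(t)$ satisfies
$$|\dot d|\le c_3|d|+O(1/W)$$
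inside the strip. By Gronwall's inequality, a trajectory starting on one side of $\gamma$ can penetrate the other side by only $O(1/W)$. For large $W$ this is less than both 1 and the half-width of the strip. So $X$ and $Y$ form a test of resolution $\ell$, which proves (9). ∎

## References

1. G. Falzetta, thesis, Università di Torino (2003), arXiv:0801.1793.
2. G. Brida et al., arXiv:quant-ph/0206196 and quant-ph/0310020.
3. P. Ghose, A. S. Majumdar, S. Guha and J. Sau, arXiv:quant-ph/0102071; P. Ghose, quant-ph/0103126.
4. L. Marchildon, arXiv:quant-ph/0007068 and quant-ph/0101132.
5. W. Struyve and W. De Baere, arXiv:quant-ph/0108038.
6. E. Guay and L. Marchildon, arXiv:quant-ph/0302085.
7. L. Landau and R. Peierls, Z. Phys. 62, 188 (1930).
8. L. Mandel, Phys. Rev. 144, 1071 (1966).
9. W. Struyve, W. De Baere, J. De Neve and S. De Weirdt, arXiv:quant-ph/0311098.
10. P. R. Holland, *The Quantum Theory of Motion*, Cambridge University Press (1993).
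11. R. H. Good, Phys. Rev. 105, 1914 (1957); C. T. Sebens, arXiv:1902.01930.
12. M. K.-H. Kiessling and A. S. Tahvildar-Zadeh, arXiv:1801.00268.
13. J. Foo, E. Asmodelle, A. P. Lund and T. C. Ralph, arXiv:2108.05169.
14. S. Das et al., arXiv:2608.26778.
15. Ya. B. Zeldovich, Dokl. Akad. Nauk SSSR 163, 1359 (1965); I. Białynicki-Birula, arXiv:1412.2250.
16. S. C. Anco and J. Pohjanpelto, Acta Appl. Math. 69, 285 (2001).
17. S. Weinberg and E. Witten, Phys. Lett. B 96, 59 (1980).
18. R. Tumulka, arXiv:2406.16180, Section 3.3.
19. J. S. Bell, Int. J. Quantum Chem. Symp. 14, 155 (1980).
20. R. D. Gill, arXiv:quant-ph/0110137.
21. L. Ambrosio, N. Gigli and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser (2005).
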